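# Fewer Bit Probes for Sparse Bit Vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how compactly a bit vector of length $m$ with at most $n$ 1 bits can be stored, if each of its bits must be recoverable deterministically from $t$ bit probes. For fixed $t$ and slowly growing $n$, the optimal space was known to lie between about $m^{1/t}$ and about $m^{2/t}$. We reduce the upper bound to about $m^{3/(2t)}$. We also prove that the exponent $2/t$ is a true limit for schemes with independent random probe addresses, and for schemes that write few 1s. The new scheme is of neither kind. Finally, if a memory cell can hold three values instead of two, we close the gap up to a single probe, for all $n$.

## 1 Introduction

Let $S[1..m]$ be a bit vector of *weight* at most $n$, that is, with at most $n$ 1s. We wish to replace $S$ by a much shorter string that still supports the following operation:

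– $\mathsf{access}(S,x)$ returns $S[x]$.

We identify $S$ with the set of positions of its 1s, so this is the static membership problem. We work in the *bit-probe* model. A *scheme* encodes each $S$ as a string of bits, called the *memory*. For each position $x$ it provides a deterministic procedure that adaptively reads bits of the memory and outputs $S[x]$. Computation is free, and no errors are allowed. Two costs matter:

i. the length $s$ of the memory,

ii. the worst-case number $t$ of bits read by a query.

We write $s(m,n,t)$ for the least space achievable with $t$ probes. Our main result is that, for all $m\ge 2$, $n\ge1$ and $t\ge2$,

$$s(m,n,t)\;\le\;2^{O(t)}\,(n^2\lg m)^{1-1/k}\,m^{1/k},\qquad\text{where } k=\left\lfloor \frac{2t-1}{3}\right\rfloor .$$

### 1.1 Motivation

A succinct index [3] splits a data structure into two parts. One is a representation of $S$ that supports only $\mathsf{access}$. The other is an index that reduces further operations to a few accesses. For $\mathsf{rank}$ and $\mathsf{select}$, Golynski, Orlandi, Raman and Rao [7] settled the second part, giving matching density-sensitive bounds on the index size in terms of the number of accesses.

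Their trade-off treats $\mathsf{access}$ as given. When $n$ is much smaller than $m$, however, an explicit copy of $S$ is far larger than the index. One then wants to compress $S$ as well, and needs to know what each access will cost. This is the part that we study.

The question goes back to Minsky and Papert [9]. Since the work of Buhrman, Miltersen, Radhakrishnan and Venkatesh [4] it has been a central problem of the bit-probe model; see the survey [10].

### 1.2 Results - Old and New

We first recall the known bounds for general $t$. Buhrman et al. [4] proved $s(m,n,t)=\Omega(n(m/n)^{1/t})$ for fixed $t$. Their counting argument applies to cells over any fixed alphabet. They also gave schemes of size $O(tn\,m^{4/(t+1)})$ for odd $t\ge5$. Alon and Feige [1] obtained better bounds for two, three and four probes. Garg and Radhakrishnan [6] then showed that

$$s(m,n,t)=O\big(n^{1-2/(t+1)}\,m^{2/(t+1)}\lg m\big)$$

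for fixed odd $t\ge3$ and $n\le m^{1-\Omega(1)}$. They also proved $s(m,n,t)=\Omega\big(m^{(1-4^t/n)/(t-1)}\big)$ for $t\ge 3$ and $n\ge4^t$.

Better schemes are known when $t$ exceeds about $2\lg n$ [8]. The hard case is therefore a fixed number of probes and a growing weight. In that case the bounds of [6] are, to our knowledge, the best known, and their exponents differ by a factor that tends to 2.

| Cells | Bound | Space |
|---|---|---|
| Binary | Upper [old], $t$ odd | $m^{2/(t+1)}$ [6] |
| Binary | **Upper [new]** | $m^{1/\lfloor(2t-1)/3\rfloor}$ |
| Binary | Lower [old] | $m^{1/(t-1)}$ [6] |
| Binary | Lower [new], independent random addresses | $m^{1/\lceil(t+1)/2\rceil}$ |
| Binary | Lower [new], memories with $m^{o(1)}$ 1s | $m^{1/\lceil t/2\rceil}$ |
| Ternary | Upper [new] | $m^{1/(t-1)}$ |
| Ternary | Lower [old] | $m^{1/t}$ [4] |

**Table 1.** Space for fixed $t$ and $\omega(1)\le n\le m^{o(1)}$, omitting factors $m^{o(1)}$.

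The new results appear in Table 1.

– Our binary scheme (Theorem 2) improves the exponent of $m$ for $t=8$ and for every $t\ge10$. For large $t$ the exponent falls from $2/t$ to $3/(2t)$. The saving is polynomial in $m$ for all $n\le m^{c/t}$, where $c>0$ is an absolute constant.

– The general schemes of [4, 6] draw their probe addresses independently at random. We show that for odd $t$ the exponent of [6] is exactly the best that this method can achieve, however the memory is filled in (Theorem 3(a)). Nearly the same bound holds for arbitrary addresses if the memory always has few 1s (Theorem 3(b)). For $t=11$ and every $t\ge13$, Theorem 2 beats both bounds.

– With ternary cells, $t$ probes suffice in the space that the lower bound demands for $t-1$ probes (Theorem 1).

We do not determine the exponent for unrestricted binary schemes. For large $t$ it lies between $(1+o(1))/t$ and $(3/2+o(1))/t$. As in [4, 6], the addresses used by our schemes are shown to exist by the probabilistic method, and are then fixed for all $S$.

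Section 2 gives the two schemes, Section 3 proves the lower bounds, and Section 4 lists what remains open.

## 2 Upper Bounds

### 2.1 Probe trees

Both schemes are built on a binary tree of tables. The three lemmas of this subsection adapt known arguments. Lemma 1 is the usual existence proof for expanders. Lemma 2 is the matching argument used for three probes in [1] and for deeper trees in [6]. Lemma 3 is a closure argument of the kind used in [4].

Fix $k\ge1$. The *nodes* of the tree are the binary strings of length at most $k$, and there are $D=2^{k+1}-1$ of them. Those of length $k$ are *leaves*, and the others are *inner* nodes. Each node $v$ has its own table of $\sigma$ cells.

An *addressing* gives each position $x$ an address $a_v(x)$ in the table of every node $v$. Let $\Gamma(x)$ be the resulting set of $D$ cells, and let $\Gamma(X)=\bigcup_{x\in X}\Gamma(x)$.

The *walk* of $x$ starts at the root. At an inner node $v$ it reads the bit $b$ at address $a_v(x)$ and moves to the node $vb$. It ends at a leaf $z$, in the cell with address $a_z(x)$. Thus a walk visits $k+1$ cells.

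We call an addressing *$(N,\epsilon)$-expanding* if

$$|\Gamma(X)|\ge(D-k+\epsilon)\,|X|\qquad\text{for every set $X$ of at most $N$ positions.}$$

**Lemma 1.** *Let $N\le m$ and $0\le\epsilon\le1/2$. If $\sigma\ge 90\,D\,N^{1-1/k}m^{1/k}$ and $\sigma^\epsilon\le2$, then an $(N,\epsilon)$-expanding addressing exists.*

*Proof.* Choose all addresses independently and uniformly. Fix a set $X$ of $j\le N$ positions, and note that $j\le\sigma$. Expose its $Dj$ addresses one at a time. Each repeats an earlier cell with conditional probability at most $j/\sigma$.

If $X$ violates the inequality, there are at least $c=\lceil(k-\epsilon)j\rceil$ repeats. As $j/2\le c\le kj$, this has probability at most

$$\binom{Dj}{c}\Big(\frac j\sigma\Big)^{c}\le(2eD)^{kj}\Big(\frac j\sigma\Big)^{(k-\epsilon)j}\le\left[2\,(2eD)^k\Big(\frac j\sigma\Big)^{k}\right]^j.$$

There are at most $(em/j)^j$ choices of $X$. So some set of size $j$ fails with probability at most

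$$\left[\frac{2e\,(2eD)^k\,mN^{k-1}}{\sigma^k}\right]^j\le\left[2e\Big(\frac{2e}{90}\Big)^k\right]^j\le3^{-j}.$$

The sum over $j\ge1$ is less than 1. □

**Lemma 2.** *Let the addressing be $(N,\epsilon)$-expanding, and let $F$ be a set of at most $N$ positions. Then bits can be written in the inner cells of $\Gamma(F)$ so that the walks of the positions in $F$ end in distinct cells.*

*Proof.* Every $X\subseteq F$ has $|\Gamma(X)|\ge(D-k)|X|$. By Hall's theorem, each $x\in F$ can be given $D-k$ cells of $\Gamma(x)$ so that no cell is given twice. We say that $x$ *owns* these cells, and that the remaining $k$ nodes are *foreign* to $x$.

Consider a subtree with $j$ levels in which at most $j-1$ nodes are foreign to $x$. We claim that $x$ can fill in its own inner cells so that its walk from the root of the subtree ends in a cell that it owns, whatever the other cells contain.

For $j=1$ there is no foreign node, and the claim is clear. Let $j\ge2$. If the root is foreign, both child subtrees have at most $j-2$ foreign nodes, and we apply induction to both. Otherwise, one child subtree has at most $\lfloor(j-1)/2\rfloor\le j-2$ foreign nodes. We direct the walk there and apply induction.

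The whole tree has $k+1$ levels, so the claim applies to it. Each $x\in F$ writes only in its own cells, and we put 0 in any inner cell of $\Gamma(F)$ left unset. Every walk then ends in a cell owned by its position. □

**Lemma 3.** *Let the addressing be $(N,\epsilon)$-expanding, and let $c\in\{k,k+1\}$ satisfy $\delta=c-k+\epsilon>0$. Let $S$ be a set of positions and $W$ a set of cells with*

$$|S|+\frac{|W|+k|S|}{\delta}<N.$$

*Then there is a set $F\supseteq S$ of at most $N$ positions such that every $x\notin F$ has fewer than $c$ of its cells in $W\cup\Gamma(F)$.*

*Proof.* Start with $F=S$, and keep adding positions that violate the conclusion. Each addition brings at most $D-c$ new cells into $W\cup\Gamma(F)$. After $i$ additions, as long as $|F|\le N$, expansion gives

$$(D-k+\epsilon)(|S|+i)\le|\Gamma(F)|\le|W|+D|S|+(D-c)\,i.$$

Hence $\delta i\le|W|+k|S|$, and so $|F|<N$. The size of $F$ therefore never reaches $N$, and the process stops. □

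### 2.2 A scheme with ternary cells

**Theorem 1.** *For $t\ge2$, a bit vector of length $m$ and weight at most $n$ can be stored in $2^{O(t)}\,n\,(m/n)^{1/(t-1)}$ cells over the alphabet $\{0,1,\bot\}$, so that $\mathsf{access}$ reads at most $t$ cells.*

*Proof.* Let $k=t-1$ and $N=(k+1)n+1$. If $N>m$, storing $S$ explicitly meets the bound. Otherwise, take an $(N,0)$-expanding addressing from Lemma 1, with $\sigma=\lceil90DN^{1-1/k}m^{1/k}\rceil$.

Given $S$, obtain $F$ from Lemma 3 with $c=k+1$ and $W=\emptyset$. Fill in the inner cells of $\Gamma(F)$ by Lemma 2. For each $x\in F$, write $S[x]$ in the cell where its walk ends. All remaining cells hold $\bot$.

A query follows its walk. It answers 0 if it meets $\bot$, and otherwise returns the bit in the last cell. This is correct for $x\in F$. A position $x\notin F$ has at most $k$ cells in $\Gamma(F)$, so it meets $\bot$ and correctly answers 0. The space is $D\sigma$ cells. □

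Write $\bot,0,1$ as $00,10,11$ in the inner tables, and write $\bot$ as 0 in the leaf tables. This gives a binary scheme with $2k+1$ probes whose memory has only $2^{O(k)}n$ 1s. Its exponent is about $2/t$, which we now improve.

### 2.3 A scheme with binary cells

A ternary cell does two jobs. It steers the walk, and it certifies that the walk is still inside a small set of relevant cells. In the binary simulation above, the second job costs one extra probe per level.

We halve this cost by postponing the certification until the walk has ended. Each address is viewed as a point in a plane. The query checks only the *line* through that point, in a direction determined by the leaf it has reached. A line is described by half as many bits as a point, so one probe can check two lines.

The steering bits supply the rest of the certificate. On the lines checked by a leaf, they send almost every point away from that leaf. This is possible on both sides of a node at once, because lines of different directions cross in only one point. (Lines in a grid have been used, in a different way, in two-probe schemes for very small $n$ [2].)

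**Parameters**

Fix $k\ge1$, and let $h=\lfloor k/2\rfloor$ and $N=\lceil4^kn^2\lg m\rceil+1$. Let $p$ be the least prime with $p^2\ge90DN^{1-1/k}m^{1/k}$, and put $\sigma=p^2$. By Bertrand's postulate,

$$\sigma\le360\,D\,N^{1-1/k}m^{1/k}.\tag{1}$$

If $N>m$ or $\sigma>m$, then $m$ is at most the right side of (1), and we store $S$ explicitly. So assume $N\le m$ and $\sigma\le m$. Then $\epsilon=1/\lg m$ satisfies the conditions of Lemma 1. Fix an $(N,\epsilon)$-expanding addressing.

Identify the addresses in each table with the points of $\mathbb F_p^2$. Since $p^2\ge N>4^k$, we can regard the $2^k$ leaves as distinct elements of $\mathbb F_p$. For a leaf $z$, define

$$\lambda_z(\alpha,\beta)=\beta-z\alpha .$$

A *$z$-line* is a set of points on which $\lambda_z$ takes one given value. If $z\ne z'$, a $z$-line and a $z'$-line have exactly one common point.

Let $v_1,\dots,v_k$ be the inner nodes on the path to $z$, starting from the root. Besides the tables of the tree, each leaf $z$ has $h$ *check tables*, each of $p^2$ bits. For $1\le j\le h$, the address of $x$ in the $j$-th check table of $z$ is the pair

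$$\Big(\lambda_z\big(a_{v_{2j-1}}(x)\big),\ \lambda_z\big(a_{v_{2j}}(x)\big)\Big).\tag{2}$$

**Answering a query**

The query follows the walk of $x$ to a leaf $z$ and reads the cell in which the walk ends. It then reads its $h$ cells in the check tables of $z$. It answers 1 exactly when these last $h+1$ bits are all 1. This takes $k+1+h$ probes.

**Encoding a bit vector**

Fix $S$. For an inner node $v$ and $b\in\{0,1\}$, define a set $L_{v,b}$ of cells in the table of $v$. It is the union of the $z$-lines through the points $a_v(y)$, over all $y\in S$ and all leaves $z$ that have $vb$ as a prefix. Let

$$W=\bigcup_{v\text{ inner}}\big(L_{v,0}\cap L_{v,1}\big).$$

**Lemma 4.** *$|W|\le4^kn^2/2$.*

*Proof.* If $v$ has length $d$, each of $L_{v,0}$ and $L_{v,1}$ is a union of at most $n2^{k-d-1}$ lines. The lines of $L_{v,0}$ and those of $L_{v,1}$ belong to different leaves, so each such pair meets in one point. Thus

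$$|W|\le\sum_{d=0}^{k-1}2^d\big(n2^{k-d-1}\big)^2\le4^kn^2/2.$$

□

We have $n+(|W|+kn)\lg m\le4^kn^2\lg m<N$. So Lemma 3 applies with $c=k$ and $\delta=\epsilon$. It gives a set $F\supseteq S$, with $|F|\le N$, such that

$$\text{every $x\notin F$ has fewer than $k$ cells in $W\cup\Gamma(F)$.}\tag{3}$$

The memory is filled in as follows.

(a) The inner cells of $\Gamma(F)$ are set by Lemma 2.

(b) Any other cell in the table of an inner node $v$ is set to 1 if it lies in $L_{v,0}$, and to 0 otherwise.

(c) For each $y\in S$, the cell in which the walk of $y$ ends is set to 1. All other leaf cells are 0.

(d) For each $y\in S$, the cell of $y$ in every check table is set to 1. All other check cells are 0.

**Lemma 5.** *Every query is answered correctly.*

*Proof.* The walk of a position in $F$ stays inside $\Gamma(F)$, so step (b) does not affect it. A position in $S$ is answered 1 by (c) and (d). A position in $F\setminus S$ is answered 0, since by Lemma 2 its walk does not end in any of the cells set to 1 in (c).

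Now let $x\notin F$, and suppose that it is answered 1. Let $z$ be the leaf that it reaches. Its last tree cell holds 1, so that cell lies in $\Gamma(S)\subseteq\Gamma(F)$.

Take any $i\le2h$. Let $v=v_i$, and let $b$ be the bit that $x$ read at $v$, so that $vb$ is a prefix of $z$. The cell of $x$ in check table number $\lceil i/2\rceil$ of $z$ holds 1. By (2) and (d), some $y\in S$ has

$$\lambda_z(a_v(x))=\lambda_z(a_v(y)).$$

Hence the cell of $x$ at $v$ lies in $L_{v,b}$, and it holds the bit $b$.

Suppose that this cell is not in $\Gamma(F)$, so that it was set in step (b). If $b=0$, it is not in $L_{v,0}$, which contradicts what we have just shown. So $b=1$, and the cell lies in $L_{v,0}$ as well as in $L_{v,1}$. It therefore belongs to $W$.

In all, $x$ has at least $2h+1\ge k$ cells in $W\cup\Gamma(F)$. This contradicts (3). □

This gives our main theorem.

**Theorem 2.** *Let $t\ge2$ and $k=\lfloor(2t-1)/3\rfloor$. For all $m\ge2$ and $n\ge1$,*

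$$s(m,n,t)\le2^{O(t)}\,(n^2\lg m)^{1-1/k}\,m^{1/k}.$$

*Proof.* The scheme is correct by Lemma 5. It makes $k+1+h=\lfloor3k/2\rfloor+1\le t$ probes. It has $D+2^kh=2^{O(k)}$ tables of $\sigma$ bits each, and (1) gives the space bound. □

The scheme has two unusual features. The addresses (2) are functions of addresses probed earlier in the same query. Also, step (b) writes 1s along entire lines, so the memory may contain on the order of $\sqrt\sigma$ 1s even when $n$ is constant. The next section shows that some features of both kinds are necessary.

## 3 Lower bounds for independent addresses and for sparse memories

We now consider arbitrary binary schemes with $t$ probes and $s$ bits. By adding dummy probes, we may assume that the query for $x$ is a complete decision tree. At each string $v$ of length less than $t$ it probes an address $a_v(x)\in\{1,\dots,s\}$. Each string of length $t$ is a leaf, labelled *accept* or *reject*. We call a family of such trees *uniform* if the leaf labels do not depend on $x$.

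A uniform family has *independent random addresses* if it is generated as follows.

– The leaf labels, and a nonempty region $R_v\subseteq\{1,\dots,s\}$ for each inner node $v$, are fixed in advance.

– Different positions choose their addresses independently.

– For each position, the addresses along any one root-to-leaf path are independent, and $a_v(x)$ is uniform in $R_v$.

This covers non-adaptive schemes, in which all nodes of a level share one address, as well as adaptive ones.

**Theorem 3.** *For each $t\ge1$ there are constants $c_t$ and $C_t$ with the following properties.*

*(a) Let the trees have independent random addresses, and let $m\ge C_t\,s^{\lceil(t+1)/2\rceil}$. With probability at least $1-2^{-s}$, there is a bit vector of weight at most $c_t$ for which no memory makes all queries correct.*

*(b) If a scheme with arbitrary addresses stores all bit vectors of weight at most $c_t$, and each of its memories has at most $r$ 1s, then $m\le C_t\,(r+1)^{t+1}s^{\lceil t/2\rceil}$.*

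Both parts rest on one lemma. It says that a small set $S$ can force one of its members to read many bits of a prescribed value, even if the values are prescribed after the memory is known. A *preference* is a choice of one *preferred* bit for every inner node.

**Lemma 6.** *There is a constant $c_t=2^{O(2^t)}$ such that the following holds for every integer $d\ge0$. Let $U$ be a set of at least $c_ts^d$ positions whose trees are uniform. Then there is a set $S\subseteq U$ with $|S|\le c_t$ such that, for every memory that accepts exactly $S$ within $U$ and for every preference, some $x\in S$ reads the preferred bit at $d$ or more nodes.*

*Proof.* A *$d$-gadget* at a node $v$ is a pair $(P,Q)$ of disjoint sets of positions with the following property. For every memory and every preference, if the trees *started at $v$* accept all of $P$ and reject all of $Q$, then some member of $P$ reads at least $d$ preferred bits from $v$ onwards. The size of the gadget is $|P|+|Q|$.

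Define $f_0=g_0=2$ and

$$f_j=2f_{j-1}(1+f_{j-1}),\qquad g_j=2(g_{j-1}+f_j).$$

We prove by induction on $j$ that, if $v$ has height $j$, then any $g_js^d$ positions of $U$ contain a $d$-gadget at $v$ of size at most $f_j$.

If $d=0$, take a single position for $P$ and let $Q$ be empty. If $j=0$, take one position for each of $P$ and $Q$. The condition then holds vacuously, because the two positions have the same label at the leaf $v$.

Let $j,d\ge1$. Group the positions by their address $a_v(x)$. Call a group *large* if it has at least $(g_{j-1}+f_j)s^{d-1}$ members. There are at most $s$ groups, so the large groups together hold at least $(g_{j-1}+f_j)s^d$ positions. For each $b\in\{0,1\}$ we make the following choices.

– From the positions in large groups, choose a $d$-gadget $G_b$ at the child $vb$.

– For each position $x$ of $G_b$, choose a $(d-1)$-gadget $G_{b,x}$ at the other child, from within the group of $x$.

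We choose these gadgets one at a time from unused positions. At most $f_j$ positions are used altogether, so enough always remain for the induction hypothesis. Let $P$ be the union of the first components of all the gadgets, and $Q$ the union of the second components.

Take a preference, and a memory that accepts $P$ and rejects $Q$ from $v$. Let $b$ be the bit that is *not* preferred at $v$. If every position of $G_b$ reads $b$ at $v$, they all continue at $vb$, and $G_b$ supplies $d$ preferred bits. Otherwise, some position $x$ of $G_b$ reads the preferred bit at $v$. All positions of $G_{b,x}$ probe the same address as $x$, so they read the preferred bit too. They continue at the other child, where $G_{b,x}$ supplies $d-1$ more preferred bits. This completes the induction.

Take $c_t=g_t\ge f_t$, and let $S$ be the first component of a $d$-gadget at the root. Since $f_j\le4f_{j-1}^2$, we have $c_t=2^{O(2^t)}$. □

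### 3.1 Independent Random Addresses

*Proof of Theorem 3(a).* Let $d=\lceil(t+1)/2\rceil$, so that $t-d\le d-1$. Take $C_t\ge8(t+2)2^tc_t$.

For a fixed memory $M$ and leaf $z$, let $\rho(M,z)$ be the probability, over the choice of addresses, that a given position reaches $z$. It is the product, over the inner nodes $v$ on the path to $z$, of the fraction of $R_v$ that holds the required bit. Call the pair $(M,z)$ *heavy* if

$$\rho(M,z)\ge2^{-t}s^{-(t-d)}.$$

For a heavy pair, the expected number of positions that reach $z$ is some $\mu\ge8(t+2)c_ts$. By the Chernoff bound, the actual number is below $\mu/2$ with probability at most $e^{-\mu/8}\le2^{-(2s+t)}$. There are at most $2^{s+t}$ pairs. So with probability at least $1-2^{-s}$, in every heavy pair the leaf is reached by more than $c_t$ positions.

Fix addresses with this property. Let $S$ be the set given by Lemma 6, and suppose that a memory $M$ makes all queries correct for $S$. At each inner node $v$, prefer a majority bit of $M$ within $R_v$.

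Some $x\in S$ reads at least $d$ preferred bits on the way to an accepting leaf $z$. Each of these contributes a factor of at least $1/2$ to $\rho(M,z)$. Every other bit read by $x$ occurs at least once in its region, and so contributes at least $1/s$. Hence $(M,z)$ is heavy, and more than $c_t\ge|S|$ positions are accepted. This is a contradiction. □

### 3.2 Memories with Few 1s

We use the sunflower lemma of Erdős and Rado [5]. Among more than $t!\,q^t$ distinct sets, all of the same size at most $t$, there are $q+1$ sets whose pairwise intersections all equal one set. That set is the *kernel*. The parts of the sets outside the kernel are disjoint, and are called *petals*.

*Proof of Theorem 3(b).* There are $2^{2^t}$ ways to label the leaves, so some set $U$ of at least $m/2^{2^t}$ positions has uniform trees. Let $d=\lceil t/2\rceil$.

Call $x\in U$ *cheap* if there is a set $S\subseteq U$, with $x\in S$ and $|S|\le c_t$, in whose memory $x$ reads at most $t-d$ 1s. Fix one such set as a witness for each cheap position. Apply Lemma 6 to the positions that are not cheap, preferring 0 at every node. It shows that there are fewer than $c_ts^d$ of them.

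Classify each cheap position by the leaf $z$ that it reaches in the memory of its witness, together with the addresses at which it reads 1s. There are at most $2^ts^{t-d}\le2^ts^d$ classes. Let $q=tr+c_t$. We claim that each class has at most $t!\,q^{t+1}$ members.

Suppose that a class with leaf $z$ is larger. To each member $y$ associate the set

$$A(y)=\{(v,a_v(y)) : v0\text{ is a prefix of }z\}.$$

Either $q+1$ members have the same set, or there are more than $t!\,q^t$ distinct sets. In both cases we find $q+1$ members whose sets form a sunflower, possibly with empty petals.

Let $x$ be one of these members, let $S$ be its witness, and let $M$ be the memory of $S$. Every member of the sunflower agrees with $x$ on the addresses at which $x$ reads 1, and on the kernel, where $x$ reads 0. So a member reaches the accepting leaf $z$ in $M$ unless its petal contains a pair $(v,a)$ with $M[a]=1$.

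There are at most $tr$ such pairs with $v$ on the path to $z$, and each lies in at most one petal. Hence at least $q+1-tr=c_t+1$ positions are accepted, although $|S|\le c_t$. This proves the claim.

It follows that

$$\frac{m}{2^{2^t}}\le|U|\le c_ts^d+2^ts^d\,t!\,(tr+c_t)^{t+1},$$

which gives the stated bound for a large enough $C_t$. □

The binary scheme at the end of Section 2.2 has $r=2^{O(t)}n$ and exponent $1/(\lceil t/2\rceil-1)$ for $t\ge3$. So part (b) is tight to within two probes.

## 4 Conclusions

We have lowered the space for $t$-probe access to a sparse bit vector from about $m^{2/t}$ to about $m^{3/(2t)}$. We have also shown that this cannot be done with independent random addresses, or with memories that have few 1s. For ternary cells the trade-off is now known to within one probe.

The main open question is the true constant for binary cells, which lies between 1 and $3/2$. By Theorem 1, a better lower bound must use an argument that distinguishes two symbols from three. A better upper bound needs more than a change of geometry: if two partitions of $\sigma$ cells have classes that meet in $O(1)$ cells, then one of them has $\Omega(\sqrt\sigma)$ classes. It would also be interesting to reduce the factor $n^2$ in Theorem 2 to $n$, which would extend the improvement to denser bit vectors, and to construct the addresses explicitly.
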